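\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Recovering the entanglement of bottom-quark pairs with hadronization pions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement and Bell nonlocality of $b\bar b$ pairs can be studied at the LHC through $\Lambda_b$ decays. The existing proposal is limited by the polarization lost in $\Sigma_b^{(*)}\to\Lambda_b\pi$ decays, and it needs this loss to be calibrated. We show that the pion carries part of the missing spin information, and in a limiting case all of it. We derive the spin transfer at fixed pion direction and build from it an estimator that allows for missed and accidental pions. We combine this with a three-axis Bell witness and with the use of all dimuon events. With the published yields, ideal reconstruction and an assumed pion-tagging performance, the statistical significance of entanglement in the Run~2 CMS $B$ parking data rises from $5.3$--$8.9\sigma$ to about $13\sigma$, and steering reaches $6\sigma$. That of Bell nonlocality at the HL-LHC rises from $4.3$--$8.7\sigma$ to above $15\sigma$, or to $9.6$--$14\sigma$ if no pion is used. A pion veto also makes it possible to establish entanglement at the HL-LHC without calibrating the polarization loss.
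\end{abstract}

\maketitle

\textit{Introduction.---}Colliders give access to quantum correlations between the spins of quarks. For top quarks, which decay before they hadronize, entanglement has been predicted~\cite{AfikTop} and observed~\cite{ATLAS,CMS}. A bottom quark hadronizes first, but passes much of its polarization to a $\Lambda_b$ baryon~\cite{FP,Galanti}. This makes $b\bar b$ spin correlations measurable~\cite{KU}.

Afik, Kats, Mu\~noz de Nova, Soffer and Uzan~\cite{Source} used this to project a statistical significance of $5.3$--$8.9\sigma$ for entanglement in the Run~2 CMS $B$ parking data. For Bell nonlocality with ATLAS at the high-luminosity LHC (HL-LHC) they found $4.3$--$8.7\sigma$. These numbers assume ideal reconstruction. Kats, Naim and Uzan~\cite{KNU} have since found that their best neutrino reconstruction needs about 4--10 times more events than an ideal one, so more sensitivity is needed.

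The ranges above reflect the poorly known fractions $r_L$ and $r_T$ of longitudinal and transverse polarization that the baryon retains. The same factors must be known to interpret the measurement. The 20\% systematic uncertainty on the entanglement marker considered in Ref.~\cite{Source} is exhausted by a common 5\% error on $r_L$ and $r_T$. The only experimental input quoted there is $r_L=0.47\pm0.14$, from LEP.

The main loss comes from $\Sigma_b^{(*)}\to\Lambda_b\pi$ decays. Falk and Peskin~\cite{FP} and Galanti \textit{et al.}~\cite{Galanti} computed it by tracing over the pion. They noted that the pion distribution measures the hadronization parameters, and Ref.~\cite{Galanti} also discussed isolating these decays. The pion has been proposed as a kinematic constraint as well~\cite{SZ}.

In this letter we make the pion direction part of the $b$-quark spin analyzer. Recovering a state by measuring its environment is a known idea in quantum information~\cite{GW}, and angle-dependent spin transfer is known from hyperon feed-down~\cite{Becattini,Xia}. Our contributions are the pion-resolved map from the quark to the baryon, an estimator with a proven gain in the presence of backgrounds, and the resulting tests of entanglement, steering and Bell nonlocality. All calculations are analytic. Event yields and spin correlations are taken from Ref.~\cite{Source}, and we perform no simulation.

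\textit{General formalism.---}The spin correlations of the pair are $C_{ij}=\mathrm{Tr}(\rho\,\sigma^i\otimes\sigma^j)$. We use the helicity basis $\{\hat k,\hat r,\hat n\}$, where $\hat k$ is the $b$ direction in the pair rest frame and $\hat n$ is normal to the production plane. We denote these axes by $\hat e_i$ and identify the fragmentation axis $\hat z$ with $\hat k$. The index $L$ stands for $i=k$, and $T$ for $i=r,n$.

In $\Lambda_b\to X_c\mu^-\bar\nu_\mu$, let $\hat q$ be the antineutrino direction in the baryon rest frame. For the $\overline\Lambda_b$, let it be minus the neutrino direction. Its distribution is $1+\alpha\,\hat q\cdot\mathbf P$, where $\mathbf P$ is the baryon polarization, and we set $\alpha=1$ as in Ref.~\cite{Source}. With $N$ signal events of purity $f$, an analysis of $\hat q$ alone has the uncertainty~\cite{KU}
\begin{equation}
\sigma_{ii}=\frac{\sigma_0}{r_i^2}\,,\qquad \sigma_0\equiv\frac{3}{\sqrt{fN}}\,.
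\label{eq:old}
\end{equation}

We adopt the hadronization model of Refs.~\cite{FP,Galanti,Source}. A fraction $1-\xi$ of the $\Lambda_b$ baryons is produced directly and inherits the quark spin. In the remaining fraction, $\xi=A/(1+A)$ in the notation of those works, the quark first binds to a spin-1 diquark. The diquark polarization vector $\hat\varepsilon$ is $\hat x$, $\hat y$ or $\hat z$, with probabilities $w_1/2$, $w_1/2$ and $1-w_1$. The system propagates as a superposition of $\Sigma_b$ and $\Sigma_b^*$, with Breit--Wigner amplitudes $a_{1/2}$ and $a_{3/2}$. It then emits a pion in the rest-frame direction $\hat u$. The operator that takes the quark spin to the $\Lambda_b$ spin is
\begin{equation}
M=a\,\hat u\cdot\hat\varepsilon+i\,b\,\boldsymbol\sigma\cdot(\hat u\times\hat\varepsilon)\,,
\label{eq:M}
\end{equation}
with $a=(2a_{3/2}+a_{1/2})/3$ and $b=(a_{1/2}-a_{3/2})/3$. This and the following results are derived in the Supplemental Material.

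Equation~\eqref{eq:M} shows that the loss can be reversible. Take $w_1=0$ and narrow resonances. Then $\hat\varepsilon=\hat z$, and $b/a$ equals $1$ for the $\Sigma_b$ and $-1/2$ for the $\Sigma_b^*$. Since $b/a$ is real, $M$ is proportional to a unitary matrix fixed by the pion momentum. Undoing this rotation in each jet restores the $b\bar b$ spin state exactly, for any $\xi$. If the pion is ignored, the same decays retain only $1/9$ of the longitudinal polarization.

In practice the two resonances are hard to separate in semileptonic events, so we integrate over the $\Lambda_b\pi$ mass and keep only $\hat u$. For a quark with polarization $\mathbf s$, the distribution of $(\hat u,\hat q)$ is
\begin{equation}
\omega(\hat u)+\hat q\cdot R(\hat u)\,\mathbf s+\mathbf h(\hat u)\cdot(\mathbf s+\hat q)\,.
\label{eq:joint}
\end{equation}
Choose axes $1,2,3$ with axis 3 along $\hat z$ and $\hat u=(\sin\theta,0,\cos\theta)$. The interference term $\mathbf h$ points along axis 2. With $d=1-3w_1/2$ and $P_2=(3\cos^2\theta-1)/2$, the pion distribution $\omega$ and the nonzero elements of $R$ are
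\begin{equation}
\begin{aligned}
\omega&=1+2d(1-3g)P_2\,,\\
R_{11}&=1-4g+gw_1+2[d(1-g)+gw_1]P_2\,,\\
R_{22}&=\omega-3gw_1\,,\\
R_{33}&=1-4g+2gw_1+2[d(1-g)-gw_1]P_2\,,\\
R_{13}&=-3g(w_1+d)\sin\theta\cos\theta\,,\\
R_{31}&=-3g(w_1-d)\sin\theta\cos\theta\,.
\end{aligned}
\label{eq:R}
\end{equation}
Here $g$ is the normalized mass integral of $|b|^2$, equal to $2/9$ for narrow resonances. Averaging over $\hat u$ gives
\begin{equation}
r_L=1-2g\xi(2-w_1)\,,\quad r_T=1-g\xi(2+w_1)\,.
\label{eq:r}
\end{equation}
This reproduces the finite-width result of Ref.~\cite{Galanti} for $g=0.19$, the value we use. Thus Eq.~\eqref{eq:R} contains no new parameter. The average hides large cancellations. For $w_1=0$, the longitudinal transfer $R_{33}/\omega$ is $+1$ for a pion along the axis and $-1$ for a pion transverse to it.

To use this information, we select as pion candidates the prompt charged tracks whose mass with the $b$ hadron lies in a window covering both resonances. By isospin, a $\Lambda_b$ jet contains a true candidate with probability
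\begin{equation}
t=\tfrac23\,\epsilon_\pi\,\xi\,,
\end{equation}
where the efficiency $\epsilon_\pi$ is taken to be constant. We model accidental candidates as isotropic, independent of the spins and decays, and Poisson distributed with mean $n_{\rm acc}$ in both signal and background jets. As in Ref.~\cite{Source}, background jets have isotropic $\hat q$.

Consider a class of jets in which a fraction $p$ contains a $\Lambda_b$. We replace the usual analyzer $\hat q\cdot\hat e_i$ by
\begin{equation}
x_i=\hat q\cdot\Big\{r_i\,\hat e_i+\kappa\Big[\sum_c\mathbf G_i(\hat u_c)-\mathbf m_i\Big]\Big\}\,.
\label{eq:x}
\end{equation}
The sum runs over all candidates in the jet, so the true pion need not be identified. The vector $\mathbf m_i$ is the mean of this sum in the class, and
\begin{equation}
\mathbf G_i=(R-p\,r_i\,\omega)\,\hat e_i\,,\quad
\kappa=\frac{t}{n_{\rm acc}+p\,t\,\omega_{\max}}\,,
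\label{eq:G}
\end{equation}
where $\omega_{\max}$ is the maximum of $\omega$. Our central result is that $x_i$ performs at least as well as the usual analyzer would with $r_i^2$ replaced by
\begin{equation}
F_i(p)=r_i^2+\frac{t^2\,\gamma_i}{n_{\rm acc}+p\,t\,\omega_{\max}}\,,\quad
\gamma_i\equiv\langle|\mathbf G_i|^2\rangle\,.
\label{eq:F}
\end{equation}
Angle brackets denote the uniform average over $\hat u$. The second term is nonnegative for any efficiency and accidental rate. It includes two effects: the pion reveals how the spin was rotated, and it favors a $\Lambda_b$ over a $B$ meson.

Several classes $m$ of jets can be combined. Let class $m$ have purity $p_m$ and contain a fraction $\zeta_m$ of the $\Lambda_b$ jets, and let the two jets hadronize independently. With $N_{\Lambda\Lambda}$ signal pairs in total, the uncertainty on $C_{ii}$ obeys
\begin{equation}
\sigma_{ii}\le\frac{3}{I_i\sqrt{N_{\Lambda\Lambda}}}\,,\qquad
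I_i=\sum_m\zeta_m\,p_m\,F_i(p_m)\,.
\label{eq:sigma}
\end{equation}

\textit{Entanglement and Bell nonlocality.---}As in Ref.~\cite{Source}, these terms refer to properties of the spin state reconstructed within quantum mechanics. They do not imply a test of local realism~\cite{Low}. Define
\begin{equation}
\mathcal T=C_{kk}+C_{rr}-C_{nn}\,.
\end{equation}
Separable states have $\mathcal T\le1$. In the regime of interest, the marker of Ref.~\cite{Source} is $\Delta=(\mathcal T-1)/2$. A value $\mathcal T>3/2$ establishes steering~\cite{WJD,Cavalcanti}, a stronger property that has been studied for top quarks~\cite{AfikSteering}.

For Bell nonlocality, Ref.~\cite{Source} uses $\mathcal V=C_{kk}^2+C_{rr}^2-1$. This omits $C_{nn}$ and relies on $C_{kk}$, which is poorly measured when $r_L$ is small. We use instead
\begin{equation}
\mathcal B_\lambda=\lambda\,\delta_L+\delta_T\,,\qquad 0\le\lambda\le2\,,
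\label{eq:B}
\end{equation}
with $\delta_L=C_{kk}-1/\sqrt2$ and $\delta_T=C_{rr}-C_{nn}-\sqrt2$. Every two-qubit state with $\mathcal B_\lambda>0$ violates a Clauser--Horne--Shimony--Holt (CHSH) inequality. The case $\lambda=0$ is the witness of Refs.~\cite{Severi,ASC}, and $\lambda=1$ is the known criterion on the Bell-state fidelity~\cite{VW}. For positive $\delta_{L,T}$, the expected significance is largest at
\begin{equation}
\lambda=\min\left\{2,\;\frac{\delta_L\,(\sigma_{rr}^2+\sigma_{nn}^2)}{\delta_T\,\sigma_{kk}^2}\right\},
\label{eq:lambda}
\end{equation}
which we fix from the predicted correlations.

These tests still need the hadronization parameters. Entanglement can also be established without them. Suppose only that hadronization and selection act separately on the two quarks. Such local operations map separable states to separable states. Let $\mathcal T_\Lambda$ be $\mathcal T$ evaluated for the selected \emph{baryon} pair. Then
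\begin{equation}
\mathcal T_\Lambda>1\quad\Longrightarrow\quad b\bar b\text{ is entangled}\,.
\label{eq:free}
\end{equation}
Measuring $\mathcal T_\Lambda$ requires the purity and the detector response, but not $r_L$, $r_T$ or Eq.~\eqref{eq:R}.

In an inclusive sample, $\mathcal T_\Lambda=r_L^2C_{kk}+r_T^2(C_{rr}-C_{nn})$, which is too small if $r_L$ is near the LEP value. A local filter~\cite{Gisin} can raise it, and Eq.~\eqref{eq:R} suggests which one. We veto jets containing a candidate with $|\cos\theta|<0.7$, since for small $w_1$ these pions signal a spin flip. The model is then used only to forecast the outcome of the test.

\textit{Feasibility study.---}We use the samples of Ref.~\cite{Source}, including their kinematic cuts, and its two benchmarks. Both have $r_T=0.7$. By Eq.~\eqref{eq:r}, $r_L=0.45$ corresponds to $(\xi,w_1)=(0.757,0.087)$, and $r_L=0.75$ to $(0.559,0.824)$.

That analysis requires a muon in each jet and a reconstructed $\Lambda_c^+$ in one of them, giving $f=0.049$. It mentions, but does not evaluate, a combination with other channels. We keep all dimuon events and use two classes of jets, with and without a reconstructed $\Lambda_c^+$. The efficiencies and purities of Ref.~\cite{Source} then turn Eq.~\eqref{eq:sigma} into $\sigma_{ii}\le\sigma_0/\mathcal F_i$, where
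\begin{equation}
\mathcal F_i=0.633\,F_i(0.66)+0.659\,F_i(0.068)
\label{eq:calF}
\end{equation}
replaces $r_i^2$ in Eq.~\eqref{eq:old}.

The pion-tagging performance is an assumption. We consider a good tag, $(\epsilon_\pi,n_{\rm acc})=(0.8,0.2)$, a poor tag, $(0.6,0.5)$, and no tag. The first two give $t=0.22$--$0.40$. For comparison, the raw LHCb yields~\cite{LHCb} amount to only $0.09$ reconstructed $\Sigma_b^{(*)\pm}$ per $\Lambda_b$. The pion carries on average about 4\% of the baryon momentum, so it is easier to detect in the harder ATLAS and CMS samples. We restrict our projections to those.

\begin{table*}[t]
\centering
\begin{tabular}{l l c c c|c|c c c c}\hline\hline
Property & Dataset & $N$ & $(C_{kk},C_{rr},-C_{nn})$ & $r_L$ & Ref.~\cite{Source} & Same events & All dimuon & Poor tag & Good tag\\\hline
\multicolumn{10}{c}{\textbf{Ideal reconstruction}}\\\hline
Entanglement & ATLAS, Run 2 & $2.7\times10^4$ & $(0.94,0.57,0.56)$ & 0.75 & 3.9 & 3.8 & 4.9 & 5.1 & 5.5\\
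 & & & & 0.45 & 2.3 & 2.3 & 2.9 & 3.6 & 5.3\\
Entanglement & CMS, Run 2 & $1.8\times10^5$ & $(0.76,0.63,0.59)$ & 0.75 & 8.9 & 9.1 & 11.7 & 12.0 & 12.9\\
 & & & & 0.45 & 5.3 & 5.4 & 6.9 & 8.6 & 12.6\\
Steering & CMS, Run 2 & $1.8\times10^5$ & $(0.76,0.63,0.59)$ & 0.75 & -- & 4.4 & 5.7 & 5.9 & 6.3\\
 & & & & 0.45 & -- & 2.6 & 3.4 & 4.2 & 6.2\\
Bell & ATLAS, HL-LHC & $1.0\times10^6$ & $(0.91,0.85,0.83)$ & 0.75 & 8.7 & 10.8 & 14.0 & 14.4 & 15.7\\
 & & & & 0.45 & 4.3 & 7.4 & 9.6 & 11.3 & 15.5\\
Bell & CMS, HL-LHC & $1.2\times10^6$ & $(0.83,0.82,0.78)$ & 0.75 & 6.4 & 7.6 & 9.9 & 10.2 & 11.1\\
 & & & & 0.45 & 3.2 & 5.6 & 7.2 & 8.4 & 11.5\\\hline
\multicolumn{10}{c}{\textbf{Rescaled by the reconstruction losses of Ref.~\cite{KNU} (indicative)}}\\\hline
Entanglement & CMS, Run 2 & $1.8\times10^5$ & $(0.76,0.63,0.59)$ & 0.75 & 3.3 & 3.3 & 4.3 & 4.4 & 4.7\\
 & & & & 0.45 & 2.3 & 2.3 & 3.0 & 3.6 & 5.2\\
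Bell & ATLAS, HL-LHC & $1.0\times10^6$ & $(0.91,0.85,0.83)$ & 0.75 & 3.1 & 4.4 & 5.7 & 5.8 & 6.3\\
 & & & & 0.45 & 1.9 & 2.7 & 3.5 & 4.2 & 5.9\\\hline\hline
\end{tabular}
\caption{Expected statistical significances for $r_T=0.7$. CMS denotes the $B$ parking data, and $N$ and $C_{ii}$ are from Ref.~\cite{Source}. ``Same events'' uses our witnesses with Eq.~\eqref{eq:old}. For entanglement it reproduces Ref.~\cite{Source} up to the rounding of the inputs. The last three columns use Eq.~\eqref{eq:calF} with no tag, the poor tag and the good tag. In the lower block, the column for Ref.~\cite{Source} is our rescaling of its markers.}
\label{tab:main}
\end{table*}

Table~\ref{tab:main} shows the effect of each step. The witness $\mathcal B_\lambda$ alone, with exactly the events and assumptions of Ref.~\cite{Source}, brings Bell nonlocality above $5\sigma$ for both experiments and both benchmarks. Using all dimuon events gives a further factor of $1.29$. The good tag adds a factor of $1.6$--$1.8$ for $r_L=0.45$, the benchmark favored by LEP, and about $1.1$ for $r_L=0.75$.

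With the good tag, the two benchmarks give nearly the same sensitivity. Entanglement exceeds $5\sigma$ in the ordinary ATLAS Run~2 data, and steering does so in the parked CMS data. The ATLAS luminosity needed for Bell nonlocality at $5\sigma$ falls from $1000$--$4000~\text{fb}^{-1}$ to about $300~\text{fb}^{-1}$. The gain persists at $A=5$, the largest value considered in Ref.~\cite{Source}. For $w_1=0$, $2/3$ and $1$, the CMS Run~2 entanglement significance rises from $3.8$, $5.9$ and $5.5\sigma$ to $13.7$, $10.2$ and $10.3\sigma$.

The lower block of the table multiplies the variances of $C_{kk}$, $C_{rr}$ and $C_{nn}$ by $4.4$, $10.2$ and $7.0$. These are the smallest loss factors with detector effects in Table~III of Ref.~\cite{KNU}. They were obtained for jets with a reconstructed $\Lambda_c^+$ and HL-LHC vertex resolution, and they do not include smearing of $\hat u$. The rescaling is therefore indicative and probably optimistic. It leaves the original analysis at $2$--$3\sigma$, and ours, with the good tag, at about $5$--$6\sigma$.

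\begin{table}[t]
\centering
\begin{tabular}{l c|c c c}\hline\hline
 & $r_L$ & No veto & Poor tag & Good tag\\\hline
ATLAS & 0.75 & 1.34 (18.4) & 1.46 (13.2) & 1.51 (16.3)\\
 & 0.45 & 1.01 (0.4) & 1.26 (7.5) & 1.39 (12.0)\\
CMS & 0.75 & 1.25 (15.1) & 1.37 (11.6) & 1.42 (14.6)\\
 & 0.45 & 0.95 (--) & 1.19 (6.0) & 1.31 (10.4)\\\hline\hline
\end{tabular}
\caption{Expected $\mathcal T_\Lambda$ in the HL-LHC samples of Table~\ref{tab:main}, using all dimuon events. The statistical significance of $\mathcal T_\Lambda>1$ with ideal reconstruction is in parentheses. The loss factors of Ref.~\cite{KNU} would divide it by $2.7$.}
\label{tab:free}
\end{table}

Table~\ref{tab:free} presents the test of Eq.~\eqref{eq:free}. Without the veto it fails for $r_L=0.45$. With the veto it succeeds for both benchmarks and both tags. Success is not guaranteed in the whole parameter range: for $A=5$ and $w_1=2/3$, the good tag gives only $\mathcal T_\Lambda=0.98$ in the ATLAS sample.

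\textit{Conclusions and discussion.---}Part of the spin information that $b$ quarks appear to lose in hadronization is stored in the direction of one pion. Equations~\eqref{eq:R} and~\eqref{eq:F} quantify how much of it a simple estimator recovers. Together with a better Bell witness and the full dimuon sample, this improves the ideal-reconstruction significances of Ref.~\cite{Source} by factors of $1.4$--$3.6$ with the good tag, and of about $1.3$--$2.3$ with no tag. It also allows a test of entanglement that does not use the retention factors.

The significances are statistical only. They inherit the leading-order spin correlations and the hadronization model of Ref.~\cite{Source}, which omits feed-down from heavier baryons. Events with no reconstructed $\Lambda_c^+$ have a purity near $0.5\%$ and will need good control of the background. The most useful next step is to determine $t$, $w_1$, $n_{\rm acc}$ and the resolution on $\hat u$. None of these requires a polarized sample or a second $\Lambda_b$, so they can be studied with the much larger single-jet samples already recorded.

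\section*{Supplemental Material}

\subsection*{Polarization transfer at fixed pion direction}

In a Cartesian basis for the diquark spin, consider the operator with elements $(\Pi)_{jl}=\sigma^j\sigma^l/3$. It is Hermitian, idempotent and rotationally invariant, and its trace is 2. It is therefore the projector onto total spin $1/2$. In the heavy-quark limit the diquark emits the pion in a $P$ wave and the quark spin is a spectator~\cite{FP,Galanti}. The decay thus contracts the diquark index with $\hat u$:
\begin{equation}
M=u_j\left[a_{1/2}\,\Pi+a_{3/2}\,(1-\Pi)\right]_{jl}\varepsilon_l\,.
\end{equation}
The identity $(\boldsymbol\sigma\cdot\hat u)(\boldsymbol\sigma\cdot\hat\varepsilon)=\hat u\cdot\hat\varepsilon+i\boldsymbol\sigma\cdot(\hat u\times\hat\varepsilon)$ gives Eq.~\eqref{eq:M}.

Let a bar denote the integral over the $\Lambda_b\pi$ mass. We normalize $\overline{|a_{1/2}|^2}=\overline{|a_{3/2}|^2}=1$. This corresponds to the heavy-quark ratio of 2 between the $\Sigma_b^*$ and $\Sigma_b$ yields; the raw yields of Ref.~\cite{LHCb} give $2.1$. Since $a_{1/2}=a+2b$ and $a_{3/2}=a-b$, setting $g=\overline{|b|^2}$ gives
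\begin{equation}
\overline{|a|^2}=1-2g\,,\qquad 2\,\mathrm{Re}\,\overline{a^*b}=-g\,.
\label{eq:moments}
\end{equation}

Write $c=\hat u\cdot\hat\varepsilon$ and $\mathbf v=\hat u\times\hat\varepsilon$. The Pauli algebra gives
\begin{align}
&\tfrac12\mathrm{Tr}\big[(1+\boldsymbol\sigma\cdot\hat q)M(1+\boldsymbol\sigma\cdot\mathbf s)M^\dagger\big]\nonumber\\
&\quad=|a|^2c^2+|b|^2v^2-2\,\mathrm{Im}(a^*b)\,c\,\mathbf v\cdot(\mathbf s+\hat q)\nonumber\\
&\qquad+(|a|^2c^2-|b|^2v^2)\,\hat q\cdot\mathbf s+2|b|^2(\hat q\cdot\mathbf v)(\mathbf v\cdot\mathbf s)\nonumber\\
&\qquad-2\,\mathrm{Re}(a^*b)\,c\,\hat q\cdot(\mathbf v\times\mathbf s)\,.
\end{align}
We integrate over the mass, average over $\hat\varepsilon$, and multiply by 3 so that $\langle\omega\rangle=1$. The result has the form of Eq.~\eqref{eq:joint}.

The average over $\hat\varepsilon$ equals $1-d$ times the isotropic average plus $d$ times the value at $\hat\varepsilon=\hat z$. The isotropic part has $\omega=1$, $\mathbf h=0$ and
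\begin{equation}
R=(1-2g)-2g\,\hat u\hat u^{\rm T}\,.
\end{equation}
The part with $\hat\varepsilon=\hat z$, where $c=\cos\theta$ and $v^2=\sin^2\theta$, has
\begin{align}
\omega&=3[(1-2g)c^2+gv^2]\,,\quad \mathbf h=-6\,\mathrm{Im}\,\overline{a^*b}\;c\,\mathbf v\,,\nonumber\\
R&=3[(1-2g)c^2-gv^2]+6g\,\mathbf v\mathbf v^{\rm T}\nonumber\\
&\quad+3gc\,(\hat z\hat u^{\rm T}-\hat u\hat z^{\rm T})\,.
\end{align}
Adding the two parts and using $c^2=(1+2P_2)/3$ gives Eq.~\eqref{eq:R}. Define $R_L=R_{33}$ and $R_T=(R_{11}+R_{22})/2$. Then $r_{L,T}=1-\xi+\xi\langle R_{L,T}\rangle$, which is Eq.~\eqref{eq:r}. The same formulas hold for the antiquark, by charge conjugation and because they are even in $\hat z$.

\subsection*{Statistical uncertainty with pion candidates}

Write Eq.~\eqref{eq:x} as $x_i=\hat q\cdot\mathbf W_i$, with
\begin{equation}
\mathbf W_i=r_i\hat e_i+\kappa\,(\mathbf H_{\rm acc}+\mathbf H_{\rm true})\,.
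\end{equation}
Here $\mathbf H_{\rm acc}$ is the sum of $\mathbf G_i$ over the accidental candidates, minus its mean. It is independent of the rest of the event, and Poisson statistics gives $E|\mathbf H_{\rm acc}|^2=n_{\rm acc}\gamma_i$. The other term is $\mathbf H_{\rm true}=\chi\,\mathbf G_i(\hat u)-pt\langle\omega\mathbf G_i\rangle$, where $\chi=1$ if the jet has a true candidate and $\chi=0$ otherwise.

We first compute the mean. It vanishes for background jets, where $\hat q$ is isotropic. For a $\Lambda_b$ jet, $3E[q_j]=r_js_j$ with no sum over $j$, and Eq.~\eqref{eq:joint} gives
\begin{equation}
3E[\chi\,\hat q\cdot\mathbf G_i]=t\,\langle\mathbf G_i\cdot(R\,\mathbf s+\mathbf h)\rangle\,.
\end{equation}
After the azimuthal average, $\langle\omega\mathbf G_i\rangle$ and $\langle R^{\rm T}\mathbf G_i\rangle$ are parallel to $\hat e_i$, and $\langle\mathbf G_i\cdot\mathbf h\rangle=0$. Hence
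\begin{align}
3E[x_i]&=s_i\big[r_i^2+\kappa t\,\langle\mathbf G_i\cdot(R-pr_i\omega)\hat e_i\rangle\big]\nonumber\\
&=s_i\,(r_i^2+\kappa t\gamma_i)=s_iF_i\,.
\label{eq:mean}
\end{align}

Next we bound the second moment over the whole class. Terms odd in $\hat q$ do not contribute to $x_i^2$. The term $\mathbf h\cdot\mathbf s$ does not contribute either: rotating $\hat u$ by $\pi$ about $\hat z$ reverses $\mathbf h$ and preserves $|\mathbf G_i|^2$ and $\hat e_i\cdot\mathbf G_i$. Therefore, independently of $\mathbf s$,
\begin{align}
3E[x_i^2]&=r_i^2+\kappa^2\big[n_{\rm acc}\gamma_i+pt\langle\omega|\mathbf G_i|^2\rangle-|pt\langle\omega\mathbf G_i\rangle|^2\big]\nonumber\\
&\le r_i^2+\kappa^2\gamma_i\,(n_{\rm acc}+pt\,\omega_{\max})=F_i\,.
\label{eq:var}
\end{align}

The distribution of a pair is the product of two single-jet distributions, with $s_i^+s_j^-$ replaced by $C_{ij}$. For jets in classes $m$ and $m'$, Eqs.~\eqref{eq:mean} and~\eqref{eq:var} give
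\begin{align}
9E[x_i^+x_i^-]&=p_mp_{m'}F_i(p_m)F_i(p_{m'})\,C_{ii}\,,\nonumber\\
9E[(x_i^+x_i^-)^2]&\le F_i(p_m)F_i(p_{m'})\,.
\end{align}
The expected number of such events, background included, is $N_{\Lambda\Lambda}\zeta_m\zeta_{m'}/(p_mp_{m'})$. It follows that
\begin{equation}
\widehat C_{ii}=\frac{9}{N_{\Lambda\Lambda}I_i^2}\sum_{\rm events}p_mp_{m'}\,x_i^+x_i^-
\end{equation}
is unbiased and has variance at most $9/(N_{\Lambda\Lambda}I_i^2)$. This proves Eq.~\eqref{eq:sigma}.

In the tables we use this upper bound and treat the three estimators as independent Gaussians. For $\mathbf h=0$ they are uncorrelated, by reflection symmetry. The interference term induces correlations of order $(pt|\mathbf h|)^2$. Since $pt\lesssim0.3$ and $|\mathbf h|$ is limited by the ratio of the resonance widths to their splitting, about $0.4$, these are at most of order 1\%, and we neglect them.

\subsection*{Bounds on the witnesses}

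Let $O=\mathrm{diag}(1,1,-1)$ in the basis $(\hat k,\hat r,\hat n)$. A product state with polarizations $\mathbf s^\pm$ has $\mathcal T=\mathbf s^+\cdot O\,\mathbf s^-\le1$, and so does any mixture of such states. A product of completely positive maps, one for each jet, sends such a mixture to another one after normalization. This proves Eq.~\eqref{eq:free}, also when the maps include a veto.

For steering we recall the argument of Refs.~\cite{WJD,Cavalcanti}. Measure the antiquark spin along $\hat e$ and the quark spin along $O\hat e$. The correlation, averaged over $\hat e$, is $\mathcal T/3$. If the antiquark has a local hidden state with polarization $\mathbf s$, this cannot exceed the average of $|\hat e\cdot\mathbf s|$, which is at most $1/2$.

A state satisfies all CHSH inequalities if and only if the two largest eigenvalues of $C^{\rm T}C$ sum to at most 1~\cite{Horodecki}. For such a state and $i\ne j$,
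\begin{equation}
C_{ii}^2+C_{jj}^2\le(C^{\rm T}C)_{ii}+(C^{\rm T}C)_{jj}\le1\,,
\end{equation}
so $|C_{ii}|+|C_{jj}|\le\sqrt2$. Add these inequalities for the pairs $(k,r)$, $(k,n)$ and $(r,n)$, with the nonnegative weights $\lambda/2$, $\lambda/2$ and $1-\lambda/2$. The result is $\mathcal B_\lambda\le0$. Maximizing the significance $\mathcal B_\lambda/(\lambda^2\sigma_{kk}^2+\sigma_{rr}^2+\sigma_{nn}^2)^{1/2}$ gives Eq.~\eqref{eq:lambda}.

All the witnesses are linear in $\rho$. A violation by a phase-space average therefore implies a violation in some part of the phase space.

\subsection*{Numerical inputs}

Reference~\cite{Source} takes a reconstructible $\Lambda_c^+$ branching fraction of 18\% and an efficiency of 50\%. Thus $\zeta_1=0.09$, $\zeta_2=0.91$, and its event count is $N=2\zeta_1N_{\Lambda\Lambda}$. It quotes purities of 44\% when both jets have a reconstructed $\Lambda_c^+$ and $4.9\%$ when only one is required to. These imply $p_1=0.66$ and an inclusive single-jet purity of $0.074$, consistent with the 7\% fragmentation fraction. The remaining jets have $p_2=0.91/(1/0.074-0.09/0.66)=0.068$. Equation~\eqref{eq:calF} is $\mathcal F_i=I_i/\sqrt{2\zeta_1f}$.

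The averages in Eq.~\eqref{eq:F} are
\begin{align}
\gamma_L&=\big\langle(R_{33}-pr_L\omega)^2+R_{13}^2\big\rangle\,,\\
\gamma_T&=\tfrac12\big\langle(R_{11}-pr_T\omega)^2+(R_{22}-pr_T\omega)^2+R_{31}^2\big\rangle\,.\nonumber
\end{align}
They follow from $\langle P_2\rangle=0$, $\langle P_2^2\rangle=1/5$ and $\langle\sin^2\theta\cos^2\theta\rangle=2/15$.

For the veto, let $c_0=0.7$. A background jet survives with probability $e^{-c_0n_{\rm acc}}$, and a $\Lambda_b$ jet with probability $Se^{-c_0n_{\rm acc}}$. The factor $S$ and the retention factors of the surviving baryons are
\begin{equation}
S=1-t\!\int_0^{c_0}\!\omega\,dc\,,\quad
r_i'=\frac1S\Big(r_i-t\!\int_0^{c_0}\!R_i\,dc\Big),
\end{equation}
where $c=\cos\theta$ and $\int_0^{c_0}P_2\,dc=-0.1785$. Then $\mathcal T_\Lambda=r_L'^2C_{kk}+r_T'^2(C_{rr}-C_{nn})$. Its uncertainty follows from Eq.~\eqref{eq:sigma} with $F_i=1$ and the yields and purities after the veto. It equals $\sqrt3\,\sigma_0/\mathcal F'$, with
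\begin{equation}
\mathcal F'=\frac{e^{-c_0n_{\rm acc}}S^2}{\sqrt{2\zeta_1f}}\sum_m\frac{\zeta_mp_m}{1-p_m+p_mS}\,.
\end{equation}
Without pions, $\mathcal F_i=1.291\,r_i^2$ and $\mathcal F'=1.291$. Table~\ref{tab:inputs} lists the other intermediate values.

\begin{table}[h]
\centering
\begin{tabular}{l|c c|c c}\hline\hline
 & \multicolumn{2}{c|}{$r_L=0.45$} & \multicolumn{2}{c}{$r_L=0.75$}\\\hline
$\omega_{\max}$ & \multicolumn{2}{c|}{1.748} & \multicolumn{2}{c}{1.101}\\
$\gamma_L(p_1),\ \gamma_L(p_2)$ & \multicolumn{2}{c|}{0.306, 0.464} & \multicolumn{2}{c}{0.089, 0.360}\\
$\gamma_T(p_1),\ \gamma_T(p_2)$ & \multicolumn{2}{c|}{0.290, 0.691} & \multicolumn{2}{c}{0.030, 0.206}\\\hline
Tag & Poor & Good & Poor & Good\\\hline
$t$ & 0.303 & 0.404 & 0.224 & 0.298\\
$F_L(p_1)$ & 0.236 & 0.277 & 0.569 & 0.581\\
$F_L(p_2)$ & 0.282 & 0.507 & 0.597 & 0.707\\
$F_T(p_1)$ & 0.521 & 0.561 & 0.492 & 0.496\\
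$F_T(p_2)$ & 0.608 & 0.944 & 0.510 & 0.572\\
$\mathcal F_L$ & 0.335 & 0.510 & 0.754 & 0.833\\
$\mathcal F_T$ & 0.730 & 0.977 & 0.647 & 0.691\\\hline
$S$ & 0.829 & 0.771 & 0.835 & 0.780\\
$r_L'$ & 0.563 & 0.612 & 0.761 & 0.766\\
$r_T'$ & 0.762 & 0.789 & 0.745 & 0.764\\
$\mathcal F'$ & 0.668 & 0.732 & 0.677 & 0.746\\\hline\hline
\end{tabular}
\caption{Intermediate quantities for Tables~\ref{tab:main} and~\ref{tab:free}.}
\label{tab:inputs}
\end{table}

\end{document}
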